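\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Q}{\mathbb Q}

\title{Hyperflexes and the unirationality of quartic double spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth double covering of $\PP^n$ ramified at a quartic, over a
field of characteristic zero, and let $X$ have a rational point. We construct
a quadratic form in $n+1$ variables whose isotropy implies that $X$ is
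unirational. The main case is that of a hyperflex of the quartic, where the
known constructions break down. It follows that every del Pezzo surface of
degree two over a $C_1$-field of characteristic zero is unirational, and that,
over a number field and for $n\ge4$, a smooth quartic double space is
unirational if and only if it has a rational point.
\end{abstract}

\maketitle

\section{Introduction}

A del Pezzo surface of degree at least three, as well as a smooth cubic
hypersurface of dimension at least two, is unirational over its ground field
as soon as it has a rational point; this is due to Segre,
Manin~\cite{Manin}, and Koll\'ar~\cite{Kollar:cubic}. It is an old problem
whether the same is true in degree two, \emph{i.e.}, for the \emph{quartic
double spaces}
\[
X=\{w^2=F(x_0,\dots,x_n)\},\qquad \deg F=4,\quad n\ge2.
\]
Throughout the paper, the quartic $B:=\{F=0\}\subset\PP^n$ is smooth and the
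ground field $k$ has characteristic zero. For $n=2$, these varieties are the
del Pezzo surfaces of degree two.

For surfaces, much is known. Manin's construction, revised by Salgado, Testa,
and V\'arilly-Alvarado~\cite{STVA}, applies to a rational point that lies
neither on the ramification curve nor on four exceptional curves. The latter
restriction has recently been removed by Gao~\cite{Gao}, and
Shramov~\cite{Shramov} has treated the points of the ramification curve, with
two exceptions: the points fixed by an involution of~$B$ and the hyperflexes.

The hyperflexes are the more serious exception. In all other cases the surface
contains at least a curve of geometric genus zero defined over~$k$. At a
hyperflex, the natural candidate, the pull-back of the tangent line, splits
into two curves which are usually conjugate. As far as I know, no substitute
was available, so that the problem was open even over the fields where all
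conics have points. The same difficulty is present in every dimension.

\subsection{Principal results}\label{s.results}
The first theorem makes no assumption on the position of the rational point.

\begin{theorem}\label{th.main}
Let $X$ be a quartic double space of dimension $n\ge2$ over~$k$, and assume
that $X(k)\ne\varnothing$. Then there is a nondegenerate quadratic form $q$ in
$n+1$ variables over~$k$ such that $X$ is unirational over every extension
of~$k$ over which $q$ is isotropic. In particular, $X$ is unirational over~$k$
if all quadratic forms in $n+1$ variables over~$k$ are isotropic.
\end{theorem}

\begin{corollary}\label{cor.C1}
Every del Pezzo surface of degree two over a $C_1$-field of characteristic
zero is unirational. Over an algebraic extension of $\Q^{\mathrm{ab}}$, a del
Pezzo surface of degree two is unirational if and only if it has a rational
point.
\end{corollary}

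These statements are proved in \S\ref{proof.main}. The form $q$ is explicit
and depends on parameters, and this freedom lets us settle the problem over
number fields in dimension four and higher.

\begin{theorem}\label{th.number}
Let $X$ be a quartic double space of dimension~$n$ over a number field~$k$.
Assume that either $n\ge4$, or $n=3$ and $\sqrt3\in k$. Then $X$ is
unirational over~$k$ if and only if $X(k)\ne\varnothing$.
\end{theorem}

The proof is given in \S\ref{proof.4} and \S\ref{proof.3}. For $n=3$, the
hypothesis $\sqrt3\in k$ can be weakened to a local condition at finitely many
places, see Addendum~\ref{ad.local}.

I do not solve the problem over an arbitrary field. In particular, surfaces
and threefolds over~$\Q$ are not settled in full, and Remark~\ref{rem.limit}
shows that the construction of this paper alone cannot settle them.

\subsection{The idea}
A surface with a rational hyperflex has an affine equation
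\[
w^2=x^3+f(t)x+g(t),\qquad \deg f\le2,\quad \deg g=4,
\]
\emph{i.e.}, it is birational to an elliptic surface with a fiber of type~IV
at $t=\infty$. We substitute for $t,x,w$ polynomials of degrees $1,2,3$ in a
new variable and require that the five leading terms of the resulting sextic
equation cancel. What remains is a linear equation, and its root is a point of
the surface.

This device is not new. Ulas~\cite{Ulas} applied it to the surfaces
$w^2=x^3+g(t)$ with $\deg g=5$, and Salgado and van Luijk~\cite{SvL} developed
it for all del Pezzo surfaces of degree one. In both papers, the admissible
substitutions form a curve whose genus is in general one. Our observation is
that, at a fiber of type~IV, this curve is a conic. In higher dimensions, the
same computation gives a quadric, to which the Hasse--Minkowski theorem can be
applied.

\subsection{Contents of the paper}
In \S\ref{S.reduction}, we quote the theorems of Gao and Shramov and use them
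to dispose of all rational points other than hyperflexes and their higher
dimensional analogues. The quadric attached to such a point is constructed in
\S\ref{S.quadric}. The principal results are deduced in \S\ref{S.proofs}.

\section{The reduction to star points}\label{S.reduction}

The outcome of this section is Propositions~\ref{prop.surface}
and~\ref{prop.higher}, which leave only one kind of rational points to be
considered.

\subsection{Terminology and known results}
We identify $B$ with the ramification locus $\{w=0\}\subset X$. For a point
$P\in B$, let $T_P\subset\PP^n$ be the tangent hyperplane. The restriction of
$F$ to $T_P$ is nonzero, and its order of vanishing at $P$ is $2$, $3$,
or~$4$.

\begin{definition}
A point $P\in B$ is called a \emph{star point} if this order equals~$4$. For
$n=2$, the star points are the hyperflexes of~$B$.
\end{definition}

\begin{theorem}[{see \cite[Corollary 2]{Gao}}]\label{th.Gao}
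A del Pezzo surface of degree two over a field of characteristic other
than~$2$ is unirational if it has a rational point outside the ramification
curve. \qed
\end{theorem}

\begin{theorem}[{see \cite[Theorem 1.3]{Shramov}}]\label{th.Shramov}
A del Pezzo surface of degree two over a field $k$ of characteristic other
than~$2$ is unirational if $B$ has a $k$-point that is not a hyperflex and is
not fixed by any involution of $B_{\bar k}$. \qed
\end{theorem}

The first of these theorems extends to all dimensions in the usual way.

\begin{lemma}\label{lem.off}
A quartic double space that has a $k$-point with $w\ne0$ is unirational
over~$k$.
\end{lemma}

\begin{proof}
Let $Q\in\PP^n\smallsetminus B$ be the image of the point. The projection of
$B$ from $Q$ is generically \'etale; hence, there is a $k$-line $\ell\ni Q$
meeting $B$ at four distinct points. The planes containing $\ell$ are
parametrized by $\PP^{n-2}$. Let $\Pi$ be the generic one, defined over
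$K:=k(\PP^{n-2})$. The curve $B\cap\Pi$ is smooth: away from $\ell$ by
Bertini's theorem, and at the points of $\ell$ by transversality. Thus, the
pull-back of $\Pi$ is a del Pezzo surface of degree two over~$K$, and it has a
$K$-point with $w\ne0$. Its function field is $k(X)$. By
Theorem~\ref{th.Gao}, this field embeds into a purely transcendental extension
of~$K$, which is also purely transcendental over~$k$.
\end{proof}

\subsection{Points fixed by an involution}

\begin{lemma}\label{lem.involution}
Let $B\subset\PP^2$ be a smooth quartic over $\bar k$, and let $P\in B$ be a
point, not a hyperflex, fixed by an involution of~$B$. Then the tangent line
$\ell$ at $P$ cuts out a divisor $2P+P'+P''$ with $P,P',P''$ pairwise
distinct. The involution is induced by a harmonic homology of $\PP^2$, whose
center $O$ is the harmonic conjugate of $P$ with respect to $P',P''$
on~$\ell$. Furthermore, $O\notin B$.
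\end{lemma}

\begin{proof}
Since $B$ is canonically embedded, the involution is projective; in
appropriate coordinates $(x:y:z)$ it is $y\mapsto-y$, with the center
$O=(0:1:0)$. The form $F$ is not divisible by~$y$. Hence, it is even in~$y$:
\[
F=cy^4+y^2F_2(x,z)+F_4(x,z).
\]
Here $c\ne0$, as otherwise $B$ would be singular at~$O$. Thus, $O\notin B$ and
we can assume that $P=(1:0:0)$. Then $\ell=\{z=0\}$ and
$F|_\ell=y^2(cy^2+c'x^2)$, where $c'\ne0$ because $P$ is not a hyperflex. All
assertions follow.
\end{proof}

\begin{proposition}\label{prop.surface}
Let $n=2$, and assume that $B$ has a $k$-point $P$ which is not a hyperflex.
Then the conclusion of Theorem~\ref{th.main} holds for~$X$.
\end{proposition}

\begin{proof}
If $X$ is unirational, any form $q$ will do. Otherwise, by
Theorem~\ref{th.Shramov}, Lemma~\ref{lem.involution} applies to~$P$. In
appropriate coordinates over~$k$ on the tangent line, the restriction of $F$
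is therefore $y^2d(x,y)$, where $d$ is a nondegenerate binary quadratic form.
Let $q:=s^2-d(x,y)$. Over a field where $q$ is isotropic, the conic $\{q=0\}$
has a rational point with $ys\ne0$, and $w:=ys$ gives a point of $X$ as in
Lemma~\ref{lem.off}.
\end{proof}

\begin{proposition}\label{prop.higher}
Let $n\ge3$, and assume that $B$ has a $k$-point $P$ which is not a star
point. Then $X$ is unirational over~$k$.
\end{proposition}

\begin{proof}
Consider the planes $\Pi\ni P$ such that the curve $B\cap\Pi$ is smooth and
$P$ is not its hyperflex. By Bertini's theorem and the hypothesis on~$P$, they
form a dense open subset $U$ of the Grassmannian of planes through~$P$. It
suffices to find $\Pi\in U(k)$ such that $P$ is not fixed by an involution of
$B\cap\Pi$ over $\bar k$. Indeed, the pull-back of such a plane is unirational
by Theorem~\ref{th.Shramov}; hence, it has a $k$-point with $w\ne0$, and
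Lemma~\ref{lem.off} applies.

Assume that there is no such plane. Since $n\ge3$, infinitely many $k$-lines
$\ell$ have the form $\Pi\cap T_P$ with $\Pi\in U$. Fix one of them. The union
of the planes $\Pi\in U(k)$ containing $\ell$ is Zariski dense in $\PP^n$. By
Lemma~\ref{lem.involution}, each of the curves $B\cap\Pi$ is preserved by a
harmonic homology, and its center $O_\ell\in\ell\smallsetminus B$ depends
on~$\ell$ only. Choose coordinates $(y:y_1:\dots:y_n)$ so that
$O_\ell=(1:0:\dots:0)$ and
\[
F=cy^4+y^2F_2+yF_3+F_4,\qquad c\ne0,
\]
where $F_i$ are forms in $y_1,\dots,y_n$. A harmonic homology of $\Pi$
centered at $O_\ell$ is given by $y\mapsto-y+L$, where $L$ is a linear form in
the other coordinates. If it preserves $B\cap\Pi$, the coefficient of $y^3$
shows that $L=0$, and then $F_3|_\Pi=0$. By density, $F_3=0$, so that the
reflection $y\mapsto-y$ centered at $O_\ell$ preserves~$B$.

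Distinct lines $\ell$ give distinct centers. Hence, the smooth quartic $B$ has
infinitely many projective automorphisms, contrary to~\cite{MM}.
\end{proof}

\section{The quadric of a star point}\label{S.quadric}

In this section, $n\ge2$ and $P\in B(k)$ is a star point. We attach to $P$ a
family of quadratic forms and show that their zeros give points of~$X$, see
Proposition~\ref{prop.residual}.

\subsection{The normal form}
Choose coordinates $(x:t:z)$, $t=(t_1,\dots,t_{n-1})$, so that $P=(1:0:0)$ and
$T_P=\{z=0\}$. Then
\[
F=a(t)+zG(x,t,z),
\]
where $a$ is a quartic form and $G$ is a cubic form. As $B$ is smooth at~$P$,
the monomial $x^3$ is present in~$G$. Rescaling~$z$ and adding to $x$ a linear
form in $t,z$, we bring the equation of $X$ in the chart $z=1$ to
\begin{equation}\label{eq.X}
w^2=x^3+f(t)x+g(t),\qquad \deg f\le2,\quad \deg g=4.
\end{equation}
The quartic part of $g$ is~$a$. The quadratic part of $f$ is denoted by~$b$.

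For a vector $e$, let $H_e(\pi)$ be the coefficient of $T^2$ in $a(\pi+Te)$.
In other words, $H_e$ is one half of the Hessian quadratic form of $a$ at~$e$.

\begin{lemma}\label{lem.a}
The partial derivatives of $a$ have no common zero other than the origin.
There is a vector $e\in k^{n-1}$ such that $a(e)\ne0$ and $H_e$ is
nondegenerate.
\end{lemma}

\begin{proof}
If $t^\circ\ne0$ is a common zero and $x^\circ$ is a root of the cubic
polynomial $G(x,t^\circ,0)$, then $B$ is singular at $(x^\circ:t^\circ:0)$.
Hence, the gradient map of $a$ is finite. In characteristic zero it follows
that its Jacobian, which is a nonzero multiple of $\det H_e$, does not vanish
identically.
\end{proof}

\subsection{The substitution}\label{s.substitution}
Fix $e\in k^{n-1}$ and $u\in k^\times$. Given a point
$(p,r)\in\Aff^{n-1}\times\Aff^1$, put
\begin{equation}\label{eq.tx}
t=p+Te,\qquad x=u^2T^2+r.
\end{equation}
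Expand
\[
f(p+Te)=\sum_{i=0}^2f_iT^i,\qquad g(p+Te)=\sum_{i=0}^4g_iT^i.
\]
The coefficients $f_i$ and $g_i$ are homogeneous of degree $i$ in~$e$, and
their degrees in $p$ are at most $2-i$ and $4-i$, respectively. In particular,
$f_2=b(e)$ and $g_4=a(e)$. The right-hand side of~\eqref{eq.X} becomes
\[
\Phi(T)=u^6T^6+\varphi_4T^4+\varphi_3T^3+\varphi_2T^2+\varphi_1T+\varphi_0,
\]
where
\begin{equation}\label{eq.phi}
\begin{aligned}
\varphi_4&=3u^4r+u^2f_2+g_4,&\qquad \varphi_1&=rf_1+g_1,\\
\varphi_3&=u^2f_1+g_3,& \varphi_0&=r^3+rf_0+g_0,\\
\varphi_2&=3u^2r^2+rf_2+u^2f_0+g_2.
\end{aligned}
\end{equation}
For $w$, we take the polynomial part of the square root of~$\Phi$:
\begin{equation}\label{eq.W}
W(T):=u^3T^3+\frac{\varphi_4T+\varphi_3}{2u^3}.
\end{equation}
Then
\begin{equation}\label{eq.remainder}
4u^6(\Phi-W^2)=c_2T^2+c_1T+c_0,
\end{equation}
where
\begin{equation}\label{eq.c}
c_2=4u^6\varphi_2-\varphi_4^2,\qquad
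c_1=4u^6\varphi_1-2\varphi_3\varphi_4,\qquad
c_0=4u^6\varphi_0-\varphi_3^2.
\end{equation}

\subsection{The quadratic form}
The bounds on the degrees in~\eqref{eq.X} make $c_2$ a polynomial of degree
two in $(p,r)$. To complete the square, introduce a new coordinate $\rho$ in
place of~$r$ by
\[
2\rho=u^4r-a(e)-\tfrac13u^2b(e).
\]
Then \eqref{eq.phi} and \eqref{eq.c} yield
\begin{equation}\label{eq.c2}
\tfrac14c_2=3\rho^2+u^6(g_2+u^2f_0)-N,
\end{equation}
where
\[
N:=a(e)^2+u^2a(e)b(e)+\tfrac13u^4b(e)^2.
\]
Let $M(p,z)$ be the quadratic form with $M(p,1)=g_2+u^2f_0$, and define a
quadratic form in the $n+1$ variables $\rho$, $\pi=(\pi_1,\dots,\pi_{n-1})$,
$h$ by
\begin{equation}\label{eq.q}
q_{e,u}(\rho,\pi,h):=3\rho^2+M(\pi,u^3h)-Nh^2.
\end{equation}
Thus,
\begin{equation}\label{eq.c2q}
c_2=4q_{e,u}(\rho,u^3p,1).
\end{equation}

The coefficients of $q_{e,u}$ are polynomials in $(e,u)$. Hence, the form
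makes sense for $u=0$ as well, and
\begin{equation}\label{eq.q0}
q_{e,0}=3\rho^2+H_e(\pi)-a(e)^2h^2.
\end{equation}
Since $M$ and $N$ are homogeneous in $(e,u)$ of degrees $2$ and~$8$,
respectively, we also have
\begin{equation}\label{eq.homogeneous}
q_{\lambda e,\lambda u}(\rho,\pi,h)=q_{e,u}(\rho,\lambda\pi,\lambda^4h).
\end{equation}
Therefore, up to isometry, the form depends only on the point
$(e:u)\in\PP^{n-1}$.

\subsection{The residual point}

\begin{proposition}\label{prop.residual}
Assume that $u\ne0$, $a(e)\ne0$, and the form $q_{e,u}$ is nondegenerate. Then
$X$ is unirational over every extension $K\supset k$ over which $q_{e,u}$ is
isotropic.
\end{proposition}

\begin{proof}
By~\eqref{eq.c2q}, the variety $Z:=\{c_2=0\}\subset\Aff^n$ is an affine part
of the smooth quadric $\{q_{e,u}=0\}$. Since $n\ge2$, it is geometrically
irreducible. At a point of $Z$ with $c_1\ne0$, let $T:=-c_0/c_1$. According
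to~\eqref{eq.remainder}, the values \eqref{eq.tx} and $w=W(T)$
satisfy~\eqref{eq.X}. We claim that the open subset
\[
Z^\circ:=\{c_1\ne0,\ W(-c_0/c_1)\ne0\}\subset Z
\]
is nonempty.

To see this, we exhibit a point of $Z^\circ$ over the field of Puiseux series
in $\lambda^{-1}$ with coefficients in $\bar k$. Put $p=\lambda e$ and solve
the equation $c_2=0$ for~$r$. By~\eqref{eq.c2}, one has $\rho^2=O(\lambda^2)$;
hence, $r=O(\lambda)$. Since
\[
g(p+Te)=a(e)(\lambda+T)^4+(\text{terms of lower degree in }\lambda+T),
\]
formulas \eqref{eq.phi} give
\[
\varphi_4,\varphi_3=O(\lambda),\qquad
\varphi_1=4a(e)\lambda^3+O(\lambda^2),\qquad
\varphi_0=a(e)\lambda^4+O(\lambda^3).
\]
Therefore,
\[
c_1=16u^6a(e)\lambda^3+O(\lambda^2)\ne0,\qquad
c_0=4u^6a(e)\lambda^4+O(\lambda^3).
\]
It follows that $T=-\frac14\lambda+O(1)$ and
$W(T)=-\frac1{64}u^3\lambda^3+O(\lambda^2)\ne0$, as claimed.

If $q_{e,u}$ is isotropic over~$K$, then $Z$ is $K$-rational and its
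$K$-points are Zariski dense. A $K$-point of $Z^\circ$ gives a $K$-point of
$X$ with $w\ne0$, and it remains to apply Lemma~\ref{lem.off} over~$K$.
\end{proof}

\begin{example}\label{ex.surface}
Consider a smooth surface $w^2=x^3+\alpha t^4+\beta t+\gamma$. For $e=1$, the
form
\[
q_{1,u}=3\rho^2+6\alpha\pi^2-\alpha^2h^2
\]
does not depend on~$u$. It is isotropic if, for instance, $\alpha=-2$. Hence,
all such surfaces are unirational, over any field of characteristic zero. The
values $u=1$, $p=\frac13$, $r=\frac23$ give the identity
\[
\bigl(T^3-\tfrac43\bigr)^2-\bigl(T^2+\tfrac23\bigr)^3
+2\bigl(T+\tfrac13\bigr)^4=\tfrac8{27}T+\tfrac{122}{81}.
\]
\end{example}

\section{Proofs}\label{S.proofs}

A unirational variety over an infinite field has rational points. Thus, in
each statement of \S\ref{s.results}, it is only the unirationality that needs
a proof.

\subsection{Proof of Theorem \ref{th.main} and Corollary \ref{cor.C1}}
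\label{proof.main}
If $X$ is unirational over~$k$, any form will do. Hence, by
Lemma~\ref{lem.off} and Propositions~\ref{prop.surface}
and~\ref{prop.higher}, we can assume that $B$ has a rational star point.
Choose $e$ as in Lemma~\ref{lem.a}. By~\eqref{eq.q0}, the form $q_{e,0}$ is
nondegenerate. The determinant of $q_{e,u}$ being a polynomial in~$u$, this
form is nondegenerate for all but finitely many $u\in k^\times$. By
Proposition~\ref{prop.residual}, any such form can be taken for~$q$. This
proves the theorem.

Over a $C_1$-field, all ternary quadratic forms are isotropic by definition,
and every smooth projective geometrically rational surface has a rational
point by the theorem of Manin and Colliot-Th\'el\`ene, see
\cite[Theorem IV.6.8]{Kollar:book}. An algebraic extension of
$\Q^{\mathrm{ab}}$ has trivial Brauer group, see \cite[II, \S3.3]{Serre}, so
that ternary forms over it are also isotropic. The corollary follows. \qed

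\subsection{Proof of Theorem \ref{th.number} for $n\ge4$}\label{proof.4}
By Lemma~\ref{lem.off} and Proposition~\ref{prop.higher}, we can again assume
that $B$ has a rational star point. Choose $e$ as in Lemma~\ref{lem.a}, and
let $u\in\Q$ be nonzero and sufficiently small. Then $q_{e,u}$ is
nondegenerate. It is indefinite at each real place of~$k$, since
\[
q_{e,u}(1,0,0)=3\qquad\text{and}\qquad
q_{e,u}(0,0,1)\to-a(e)^2<0\quad\text{as $u\to0$}.
\]
At a finite place, every form in $n+1\ge5$ variables is isotropic. By the
Hasse--Minkowski theorem, see~\cite{OMeara}, the form $q_{e,u}$ is isotropic
over~$k$, and Proposition~\ref{prop.residual} applies. \qed

\subsection{Proof of Theorem \ref{th.number} for $n=3$}\label{proof.3}
As above, we assume that $B$ has a rational star point. Given a field
$K\supset k$, call a point $(e:u)\in\PP^2(K)$ \emph{good} if the form
$q_{e,u}$ is nondegenerate and isotropic over~$K$. This is well defined due
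to~\eqref{eq.homogeneous}. Let $L_0\subset\PP^2$ be the line $\{u=0\}$.

If $\sqrt3\in k$, then, by \eqref{eq.q0} and Lemma~\ref{lem.a}, the line $L_0$
has a good $k$-point. Hence, the theorem is a special case of the following
statement.

\begin{addendum}\label{ad.local}
Let $k$ be a number field, and let $X$ be a quartic double space of dimension
three given by~\eqref{eq.X}. If $L_0$ has a good $k_v$-point for each finite
place~$v$, then $X$ is unirational over~$k$.
\end{addendum}

For the proof, denote by $\Sigma\subset\PP^2$ the closed set where the rank of
$q_{e,u}$ is at most two.

\begin{lemma}\label{lem.Sigma}
The set $\Sigma$ is finite and disjoint from~$L_0$.
\end{lemma}

\begin{proof}
A closed subset of $\PP^2$ disjoint from a line is finite; hence, it suffices
to show that the form \eqref{eq.q0} has rank at least three for each
$e\in\bar k^2\smallsetminus0$. If $a(e)\ne0$, this follows from
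$H_e(e)=6a(e)\ne0$. If $a(e)=0$, choose coordinates so that $e=(1,0)$. Then
$a=\alpha t_1^3t_2+\beta t_1^2t_2^2+\dots$, where $\alpha\ne0$ by
Lemma~\ref{lem.a}, and $H_e=3\alpha\pi_1\pi_2+\beta\pi_2^2$ has rank two.
\end{proof}

The next lemma is an elementary instance of the fibration method of
Colliot-Th\'el\`ene, Sansuc, and Swinnerton-Dyer~\cite{CTSSD}.

\begin{lemma}\label{lem.line}
Let $L\subset\PP^2$ be a $k$-line disjoint from~$\Sigma$. If $L$ has a good
$k_v$-point for each place~$v$, then it has infinitely many good $k$-points.
\end{lemma}

\begin{proof}
Parametrize $L$ linearly by $(s_0:s_1)$. By~\eqref{eq.homogeneous}, the
$(3\times3)$-minors of the Gram matrix of $q_{e,u}$ are homogeneous
polynomials in $s_0,s_1$, and by assumption they have no common zero in
$\PP^1$. Hence, there is a finite set $S$ of places, containing the
archimedean and dyadic ones, such that, for $v\notin S$, the entries of the
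matrix have $v$-integral coefficients and the minors have no common zero
modulo~$v$.

Let $v\notin S$. Represent a point of $L(k)$ by a primitive $v$-integral
vector. The reduction of the corresponding form has rank at least three.
Therefore, it has a nonsingular zero over the residue field, and the form is
isotropic over $k_v$ by Hensel's lemma.

For $v\in S$, the good points form a nonempty open subset of $L(k_v)$. By weak
approximation, infinitely many points of $L(k)$ are good at all $v\in S$. The
corresponding forms are nondegenerate and isotropic at all places; hence, they
are isotropic over~$k$.
\end{proof}

\begin{proof}[Proof of Addendum \ref{ad.local}]
At an archimedean place, the existence of a good point of $L_0$ is clear
from~\eqref{eq.q0} and Lemma~\ref{lem.a}. By Lemmas~\ref{lem.Sigma}
and~\ref{lem.line}, there is a good point $A\in L_0(k)$. Note that $a(e)\ne0$
at~$A$, as the form is nondegenerate.

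Since $\Sigma$ is finite, there is a $k$-line $L\ne L_0$ through $A$ disjoint
from~$\Sigma$. The point $A$ is good over each completion, and
Lemma~\ref{lem.line} provides infinitely many good points in $L(k)$. Neither
$u$ nor $a(e)$ vanishes identically on~$L$. Hence, one of these points
satisfies the hypotheses of Proposition~\ref{prop.residual}.
\end{proof}

\begin{remark}\label{rem.limit}
The proof of Lemma~\ref{lem.line} shows that the hypothesis of
Addendum~\ref{ad.local} holds automatically at all but finitely many places.
It can fail at the others. For the threefold
\[
w^2=x^3+5(t_1^4-3t_2^4)+\gamma,\qquad \gamma\in\Q^\times,
\]
every nondegenerate form $q_{e,u}$ is isometric to
$\langle3,-1,30,-90\rangle$, which is anisotropic over~$\Q_5$. Similarly, for
$\alpha=5$, the form in Example~\ref{ex.surface} is anisotropic over~$\Q_5$.
This is a limitation of the construction; it is not an obstruction to the
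unirationality of these varieties.
\end{remark}

\end{document}
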